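\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{\bf Large partial ovoids of the parabolic quadric $Q(6,q)$, $q$ odd}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbb F}
\def\Ft{\mathbb F_{q^t}}
\def\HH{\mathbb H}
\def\cQ{\mathcal Q}
\def\tr{\mathrm{tr}}
\def\adj{\mathrm{adj}}

\begin{document}
\maketitle

\begin{abstract}
We prove that the parabolic quadric $Q(6,q)$ has a partial ovoid with
$q^{5/2}+1$ points for every odd square $q$, and one with at least
$c\,q^{17/8}$ points for every odd $q$, where $c>0$ is an absolute constant.
In characteristic at least $5$, the earlier examples known to us have
$O(q^2)$ points. The same bounds follow for the split Cayley hexagon, and for
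partial ovoids and partial spreads of $Q^+(7,q)$, including the values of $q$
for which no ovoid of this quadric is known.
\end{abstract}

\bigskip
\noindent{\bf Keywords:} partial ovoid, quadric, generalized hexagon, field reduction

\section{Introduction}

A {\it partial ovoid} of a finite polar space is a set of pairwise
non--collinear points. It is an {\it ovoid} when it meets every generator.
Many polar spaces have no ovoid, and for these a basic problem is to find how
large a partial ovoid can be (see \cite{DKM} for a survey, and
\cite{CDPS,DKMS} for bounds and constructions).

This paper deals with the quadric $Q(6,q)$, $q$ odd, whose partial ovoids have
at most $q^3+1$ points. The bound is attained when $q$ is a power of $3$
(\cite{Kantor,Thas}). It is not attained when $q>3$ is a prime
(\cite{BGS,OT}), and no ovoid is known in any characteristic $p\geq 5$. In
these characteristics the upper bounds of \cite{DKMS} have order $q^3$,
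whereas all the constructions known to us have order $q^2$. For instance, the
partial spreads of the Hermitian surface found in \cite{ACE} give, by duality,
partial ovoids of size $(3q^2+1)/2$ in a hyperplane section $Q^-(5,q)$.

We show that the true order of magnitude is larger than $q^2$ by a power of
$q$, in every odd characteristic. In Section \ref{sec:subfields} we transfer
partial ovoids from quadrics of large dimension over a subfield to quadrics of
small dimension over the whole field. This gives partial ovoids of $Q(6,q)$ of
size $q^{2+1/t}+1$ whenever $q$ is a $t$--th power, $t\geq 2$, and so of size
$q^{5/2}+1$ whenever $q$ is a square (Theorem \ref{thm:powers}). In Section
\ref{sec:digits} we give a second construction, which does not need a large
subfield, and we obtain the lower bound $c\,q^{17/8}$ for all odd $q$ (Theorem
\ref{thm:all}). We do not determine the exact order of magnitude, and we do
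not improve the upper bounds.

Section \ref{sec:related} contains the consequences for the split Cayley
hexagon and for $Q^+(7,q)$ (Corollary \ref{cor:related}). There we also show
that an ovoid of $Q^+(9,q)$ would produce an ovoid of $Q^+(7,q^2)$
(Proposition \ref{prop:hyperbolic}).

\section{Preliminary results}\label{sec:preliminary}

All fields are finite of odd order. A {\it quadratic space} is a
finite--dimensional vector space $V$ with a non--degenerate quadratic form
$Q$. Its polar form is $B(u,v)=Q(u+v)-Q(u)-Q(v)$, and $\cQ(V)$ denotes the
associated quadric. We write $\HH$ for the hyperbolic plane and $\HH^r$ for
the orthogonal sum of $r$ copies of it. The following facts are standard (see
\cite{Taylor}).
\begin{itemize}
\item Two quadratic spaces are isometric if and only if they have the same
dimension and the same discriminant, i.e. the same Gram determinant modulo
non--zero squares. Hence two quadratic spaces of the same odd dimension are
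isometric after multiplying one of the forms by a scalar.
\item If $U$ is a totally singular subspace of $V$ of dimension $r$ and $C$ is
a complement of $U$ in $U^\perp$, then $V\simeq \HH^r\perp C$. In particular,
if $V\simeq\HH^n$ then $C\simeq \HH^{n-r}$.
\item The isometry group of $V$ is transitive on the points of $\cQ(V)$.
\end{itemize}
We denote by $\mu(\cQ)$ the largest size of a partial ovoid of the quadric
$\cQ$.

\begin{defin}\rm
A subset $A$ of a quadratic space $(V,Q)$ is {\it anisotropic} if
$Q(u-v)\neq 0$ for all distinct $u,v\in A$. The largest size of such a set is
denoted by $a(V)$.
\end{defin}

Multiplying $Q$ by a non--zero scalar does not change $a(V)$. So $a(V)$ has
the same value for all $5$--dimensional quadratic spaces over $\F_q$, and we
call this value $a_5(q)$. Such a space contains a plane without non--zero
singular vectors, hence
\begin{equation}\label{form:trivial}
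a_5(q)\geq q^2.
\end{equation}
The next lemma is the usual affine description of a partial ovoid.

\begin{lemma}\label{lem:affine}
For each quadratic space $V$ we have $\mu(\cQ(\HH\perp V))=a(V)+1$. In
particular, $\mu(Q(6,q))=a_5(q)+1$.
\end{lemma}
\begin{proof}
Write the form of $\HH\perp V$ as $(x_0,v,x_1)\mapsto Q(v)-x_0x_1$. By
transitivity it is enough to consider partial ovoids through
$P_\infty=\langle(0,0,1)\rangle$. The points of the quadric which are not
orthogonal to $P_\infty$ are the points $\langle(1,v,Q(v))\rangle$, $v\in V$.
On the vectors $(1,u,Q(u))$ and $(1,v,Q(v))$ the polar form takes the value
$B(u,v)-Q(u)-Q(v)=-Q(u-v)$, and the assertion follows.
\end{proof}

We need two sources of anisotropic sets. The first one is Kantor's
construction of the unitary ovoids \cite{Kantor}. We include the short proof,
because we also use it for $q\equiv 1\pmod 3$, when it only yields a partial
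ovoid of an elliptic quadric.

\begin{prop}\label{prop:unitary}
For each odd $q$, some $6$--dimensional quadratic space over $\F_q$ contains
an anisotropic set of size $q^3$.
\end{prop}
\begin{proof}
The Hermitian $3\times 3$ matrices over $\F_{q^2}$ form a $9$--dimensional
space over $\F_q$, on which the bilinear form $\tr(MN)$ is non--degenerate.
Let $S=I^\perp$ be the subspace of the matrices of trace zero, with the
quadratic form $\tr(M^2)$. For a column vector $v\in\F_{q^2}^3$ let $v^*$ be
its conjugate transpose. Choose a vector $v$ on each of the $q^3+1$ points of
the Hermitian curve $v^*v=0$ and put $M_v=vv^*$. Then $M_v\in S$ and
$$\tr(M_vM_w)=(v^*w)^{q+1}.$$
The Hermitian curve contains no line, so this is zero exactly when $v=w$.
Hence the $M_v$ are $q^3+1$ singular vectors, no two of which are orthogonal.

If $3\nmid q$, then $S$ is non--degenerate of dimension $8$ and Lemma
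\ref{lem:affine} applies. If $3\mid q$, the radical of $S$ is $\langle
I\rangle$. Lemma \ref{lem:affine}, applied to $S/\langle I\rangle$, then gives
an anisotropic set of size $q^3$ in dimension $5$, and it suffices to add a
coordinate.
\end{proof}

The second source is the reduction modulo a prime of short integral vectors.
This is an elementary form of the idea behind the ovoids of Conway, Kleidman
and Wilson \cite{CKW}.

\begin{lemma}\label{lem:box}
Let $p$ be an odd prime and let $V=\F_p^m$, with the form
$x_1^2+\dots+x_m^2$. Then $a(V)\geq (p/m)^{m/2}$.
\end{lemma}
\begin{proof}
Let $L\geq 0$ be the largest integer with $mL^2<p$. The squared Euclidean
distance between two distinct elements of $\{0,1,\dots,L\}^m$ lies strictly
between $0$ and $p$. So these vectors reduce to an anisotropic set of size
$(L+1)^m\geq (p/m)^{m/2}$.
\end{proof}

\section{Partial ovoids from subfields}\label{sec:subfields}

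Let $t\geq 1$ and fix a primitive element $\alpha$ of $\Ft$. Let
$\tau:\Ft\to\F_q$ be the $\F_q$--linear map giving the coefficient of
$\alpha^{t-1}$ in the basis $1,\alpha,\dots,\alpha^{t-1}$. If $(W,Q)$ is a
quadratic space over $\Ft$, we denote by $W_\tau$ the space $W$, regarded over
$\F_q$, with the form $\tau\circ Q$. This form is non--degenerate, since
$B(w,\cdot)$ maps $W$ onto $\Ft$ for each $w\neq 0$. If $W\simeq\HH^r$, then
$W_\tau$ has a totally singular subspace of half its dimension, and so
$W_\tau\simeq \HH^{rt}$.

Fix a non--square $\eta$ of $\F_q$ and put $\nu(u_1,u_2)=u_1^2-\eta u_2^2$.
On $V_0=\Ft^2\times\Ft^2$ consider the form
$$Q_0(x,y)=\nu(x)+\alpha\,\nu(y).$$
Its discriminant is a square, hence $V_0\simeq\HH^2$ over $\Ft$. With a
sequence $w=(w_0,\dots,w_{t-1})$ of vectors of $\F_q^2$ we associate the
elements
\begin{equation}\label{form:xy}
x_w=\sum_{j\ \mathrm{even}}w_jX^{j/2},\qquad
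y_w=\sum_{j\ \mathrm{odd}}w_jX^{(j-1)/2}
\end{equation}
of $\F_q[X]^2$. If $w_i=0$ for all $i>j$, then $\deg x_w\leq j/2$ and
$\deg y_w\leq (j-1)/2$, and therefore
\begin{equation}\label{form:leading}
\nu(x_w)+X\nu(y_w)=\nu(w_j)X^j+\mbox{terms of degree less than } j.
\end{equation}

\begin{lemma}\label{lem:U}
The set $U=\{(x_w(\alpha),y_w(\alpha))\,:\,w_{t-1}=0\}$ is an
$\F_q$--subspace of $V_0$ of dimension $2t-2$. For each non--zero $u\in U$ we
have $Q_0(u)\neq 0$ and $\tau(Q_0(u))=0$.
\end{lemma}
\begin{proof}
Let $w\neq 0$ with $w_{t-1}=0$, and let $j\leq t-2$ be the largest index with
$w_j\neq 0$. Since $\nu(w_j)\neq 0$, the polynomial in (\ref{form:leading})
has degree exactly $j$. Its value at $\alpha$ is
$Q_0(x_w(\alpha),y_w(\alpha))$, which is therefore a non--zero element of
$\ker\tau$. It also follows that the $\F_q$--linear map $w\mapsto
(x_w(\alpha),y_w(\alpha))$ is injective on the sequences with $w_{t-1}=0$, and
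this gives the dimension.
\end{proof}

Thus $U$ is anisotropic over $\Ft$, although it is totally singular over
$\F_q$. We use the first property inside each coset of $U$, and the second one
to separate distinct cosets.

\begin{theorem}\label{thm:transfer}
For each quadratic space $W$ over $\Ft$,
$$a(\HH^2\perp W)\geq q^{2t-2}\,a(\HH^2\perp W_\tau),$$
where the first space is over $\Ft$ and the second one is over $\F_q$.
\end{theorem}
\begin{proof}
Let $Q$ be the form of $V_0\perp W\simeq\HH^2\perp W$. By Lemma \ref{lem:U},
$U$ is a totally singular subspace of dimension $2t-2$ of
$(V_0)_\tau\simeq\HH^{2t}$. Let $C$ be a complement of $U$ in its orthogonal
space in $(V_0)_\tau$. Then $C\simeq\HH^2$ over $\F_q$. Hence $C\oplus W$,
with the form $\tau\circ Q$, is isometric to $\HH^2\perp W_\tau$, and
\begin{equation}\label{form:coset}
\tau(Q(u+v))=\tau(Q(v))\quad\mbox{for all } u\in U,\ v\in C\oplus W.
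\end{equation}

Let $A'\subseteq C\oplus W$ be an anisotropic set of largest size for
$\tau\circ Q$, and put $A=U+A'$. Since $U\cap (C\oplus W)=\{0\}$, we have
$|A|=q^{2t-2}|A'|$. Take two distinct elements $u+v$ and $u'+v'$ of $A$, with
$u,u'\in U$ and $v,v'\in A'$, and let $\delta$ be their difference. If
$v\neq v'$, then $\tau(Q(\delta))=\tau(Q(v-v'))\neq 0$ by (\ref{form:coset}).
If $v=v'$, then $Q(\delta)=Q_0(u-u')\neq 0$ by Lemma \ref{lem:U}. So $A$ is
anisotropic for $Q$.
\end{proof}

\begin{remark}\rm
When $W=0$, the largest anisotropic sets in Theorem \ref{thm:transfer} are the
spread sets of $2\times 2$ matrices, and for $t=2$ the construction amounts to
the lifting of spread sets of Hiramine, Matsumoto and Oyama \cite{HMO}.
K\"olsch, Santonastaso and Zhou \cite{KSZ} construct semifields in a related
way, testing a $2\times 2$ determinant by successive traces along a tower of
quadratic extensions. The gain here comes from $W$, whose dimension is
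multiplied by $t$ while the factor $q^{2t-2}$ is unchanged.
\end{remark}

\begin{cor}\label{cor:transfer}
If $V$ is any quadratic space of dimension $t+4$ over $\F_q$, then
$a_5(q^t)\geq q^{2t-2}\,a(V)$.
\end{cor}
\begin{proof}
For $\gamma\in\Ft^*$, let $W=\Ft$ with the form $\gamma z^2$. The Gram matrix
of $\tau(\gamma z^2)$ is the product of the Gram matrix of $\tau(z^2)$ and the
matrix of the multiplication by $\gamma$. The latter has determinant
$N_{q^t/q}(\gamma)$, and the norm is surjective. So we can choose $\gamma$ in
such a way that $\HH^2\perp W_\tau$ has the same discriminant as $V$. Now
apply Theorem \ref{thm:transfer}.
\end{proof}

\begin{theorem}\label{thm:powers}
Let $q$ be odd and $t\geq 2$. Then $Q(6,q^t)$ has a partial ovoid of size
$q^{2t+1}+1$. In particular, $Q(6,s)$ has a partial ovoid of size $s^{5/2}+1$
for each odd square prime power $s$.
\end{theorem}
\begin{proof}
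Since $t+4\geq 6$, the space of Proposition \ref{prop:unitary} is contained in
a quadratic space $V$ of dimension $t+4$. Then $a(V)\geq q^3$, and the result
follows from Corollary \ref{cor:transfer} and Lemma \ref{lem:affine}.
\end{proof}

For example, $Q(6,25)$ has a partial ovoid with $3126$ points, while the
construction of \cite{ACE} gives $938$. Applying Corollary \ref{cor:transfer}
over the prime field to the space of Lemma \ref{lem:box}, with $m=h+4$, we
also get

\begin{cor}\label{cor:bounded}
If $q=p^h$, with $p$ an odd prime and $h\geq 1$, then
$$a_5(q)\geq (h+4)^{-(h+4)/2}\,q^{5/2}.$$
\end{cor}

\section{A construction for extensions of large degree}\label{sec:digits}

If $q=p^h$ with $p$ fixed and $h$ a large prime, the previous results improve
(\ref{form:trivial}) only by a constant factor. The reason is that Proposition
\ref{prop:unitary} has been used for a single coordinate of the field, the one
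given by $\tau$. We now use it for a positive proportion of the coordinates.
The first step shows that one square in $\Ft$ can play the role of a quadratic
form in $k$ variables over $\F_q[X]$. We keep the notation of Section
\ref{sec:subfields}.

\begin{lemma}\label{lem:matrix}
Let $k\geq 2$, and put $m=\lfloor t/k\rfloor+1$ and $d=(k-1)m$. There exists a
symmetric $k\times k$ matrix $g$ over $\F_q[X]$ such that
\begin{itemize}
\item[(i)] the entries of $g$ have degree at most $d$;
\item[(ii)] the coefficient $G$ of $X^d$ in $g$ is non--singular, and $\det G$
lies in a prescribed square class of $\F_q^*$;
\item[(iii)] the matrix $g(\alpha)$ has rank at most $1$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $n=k-1$ and $Y=X^m$, and let $\rho\in\F_q^*$. The minimal polynomial of
$\alpha$ has degree $t<km$ and non--zero constant term. So it has a multiple
$R\in\F_q[X]$ of degree $km$ with constant term $1$ and leading coefficient
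$\rho$. As $q$ is odd, $R$ is a square in $\F_q[[X]]$. Truncating a square
root, we find $b_0,\dots,b_{n-1}\in\F_q[X]$ of degree less than $m$ such that
$$(b_0+b_1Y+\dots+b_{n-1}Y^{n-1})^2\equiv R\pmod{Y^n}.$$
The polynomial $T=\sum_{i+j<n}b_ib_jY^{i+j}$ is then congruent to $R$ modulo
$Y^n$, and $\deg T\leq (n-1)m+2(m-1)<km$. Hence $f=(T-R)/Y^n$ is a polynomial
of degree $m$ with leading coefficient $-\rho$.

Define two symmetric $n\times n$ matrices, with indices $0,\dots,n-1$, by
$$\Lambda_{ij}=\begin{cases}Y&\mbox{if } i+j=n-1,\\ -1&\mbox{if } i+j=n,\\
0&\mbox{otherwise,}\end{cases}\qquad
\Gamma_{ij}=\begin{cases}Y^{i+j}&\mbox{if } i+j<n,\\ 0&\mbox{otherwise.}
\end{cases}$$
The $(i,l)$ entry of $\Lambda\Gamma$ is $Y\Gamma_{n-1-i,\,l}-\Gamma_{n-i,\,l}$,
the second term being absent for $i=0$. This equals $Y^n$ if $l=i$ and $0$
otherwise, so $\Lambda\Gamma=Y^nI$. Moreover $\det\Lambda=\epsilon Y^n$, where
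$\epsilon=\pm1$ is the determinant of the antidiagonal permutation matrix $J$.
Let $b=(b_0,\dots,b_{n-1})^{\top}$ and
$$\Theta=\begin{pmatrix}f&b^{\top}\\ b&\Lambda\end{pmatrix}.$$
Since $b^{\top}\Gamma b=T$, we get
$$\det\Theta=\det\Lambda\cdot(f-b^{\top}\Lambda^{-1}b)
=\epsilon(fY^n-T)=-\epsilon R.$$
The entries of $\Theta$ have degree at most $m$. The coefficient of $X^m$ in
$\Theta$ is the block diagonal matrix $\Theta_\infty$ with blocks $(-\rho)$
and $J$, and $\det\Theta_\infty=-\epsilon\rho$.

Now let $\lambda\in\F_q^*$ and $g=\lambda\,\adj(\Theta)$. This matrix is
symmetric and satisfies (i). It satisfies (iii), because $\Theta(\alpha)$ is
singular. Finally $G=\lambda\,\adj(\Theta_\infty)$, so that
$\det G=\lambda^k(-\epsilon\rho)^{k-1}$. One of $k$ and $k-1$ is odd, hence a
suitable choice of $\lambda$ and $\rho$ gives (ii).
\end{proof}

In the next proof some digits are restricted to a fixed set and the others are
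left free, and two elements are compared at the highest digit in which they
differ. The same device underlies Ruzsa's sets of integers without square
differences \cite{Ruzsa}.

\begin{theorem}\label{thm:digits}
Let $k\geq 2$, and let $A'$ be an anisotropic set of size at least $q^2$ in a
quadratic space $V$ of dimension $k+2$ over $\F_q$. Then, for each $t\geq 1$,
$$a_5(q^t)\geq q^{2t}\left(\frac{|A'|}{q^2}\right)^{\sigma},\qquad
\mbox{where}\quad \sigma=\frac{t}{2k}-\frac{k-1}{2}.$$
\end{theorem}
\begin{proof}
By (\ref{form:trivial}) we may assume $\sigma>0$. Take $d$, $g$ and $G$ as in
Lemma \ref{lem:matrix}, and choose the square class of $\det G$ so that
$\F_q^2\times\F_q^k$, with the form $\nu(w)+z^{\top}Gz$, is isometric to $V$.
We identify these two spaces. Since $d\leq (k-1)(t/k+1)$, we have
$t-d\geq 2\sigma>0$. In particular the entries of $g$ have degree less than
$t$, so $g(\alpha)\neq 0$. Being symmetric of rank $1$, this matrix can be
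written as
$$g(\alpha)=\gamma\,\beta\beta^{\top},\qquad \gamma\in\Ft^*,\quad
\beta\in\Ft^k.$$
We work in the $5$--dimensional quadratic space $\Ft^2\times\Ft^2\times\Ft$
with the form
$$Q(x,y,\zeta)=\nu(x)+\alpha\,\nu(y)+\gamma\zeta^2.$$

Let $S$ be the set of the integers $j$ with $d\leq j\leq t-1$ and
$j\equiv d\pmod 2$. Then $|S|=\lceil (t-d)/2\rceil\geq\sigma$. For
$0\leq j\leq t-1$ define a quadratic space $(D_j,Q^{(j)})$ over $\F_q$ and an
anisotropic set $A_j\subseteq D_j$ as follows:
\begin{itemize}
\item if $j\notin S$, then $D_j=\F_q^2$ with the form $\nu$, and $A_j=D_j$;
\item if $j\in S$, then $D_j=V$ and $A_j=A'$.
\end{itemize}
Let $\delta=(\delta_0,\dots,\delta_{t-1})\in\prod_jD_j$. Write $\delta_j=w_j$
for $j\notin S$ and $\delta_j=(w_j,z_j)$ for $j\in S$. Let $x_w$ and $y_w$ be
as in (\ref{form:xy}), and put
$$z_\delta=\sum_{j\in S}z_jX^{(j-d)/2}\in\F_q[X]^k,\qquad
F_\delta=\nu(x_w)+X\nu(y_w)+z_\delta^{\top}g\,z_\delta\in\F_q[X].$$
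The map
$\Psi(\delta)=(x_w(\alpha),\,y_w(\alpha),\,\beta^{\top}z_\delta(\alpha))$ is
$\F_q$--linear, and
\begin{equation}\label{form:QF}
Q(\Psi(\delta))=F_\delta(\alpha).
\end{equation}

Suppose that $\delta_i=0$ for all $i>j$. If $j\in S$, then $z_\delta$ has
degree at most $(j-d)/2$, so $z_\delta^{\top}g\,z_\delta$ has degree at most
$j$ and its coefficient of $X^j$ is $z_j^{\top}Gz_j$. If $j\notin S$, then
either $z_\delta=0$ or $\deg z_\delta\leq (j-1-d)/2$, so
$z_\delta^{\top}g\,z_\delta$ has degree less than $j$. Together with
(\ref{form:leading}), in both cases this gives
\begin{equation}\label{form:F}
F_\delta=Q^{(j)}(\delta_j)X^j+\mbox{terms of degree less than } j.
\end{equation}

Now let $\delta$ be the difference of two distinct elements of $\prod_jA_j$,
and let $j$ be the largest index with $\delta_j\neq0$. As $A_j$ is
anisotropic, $Q^{(j)}(\delta_j)\neq 0$. By (\ref{form:F}), $F_\delta$ is a
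non--zero polynomial of degree $j<t$, and so $Q(\Psi(\delta))\neq 0$ by
(\ref{form:QF}). Hence $\Psi$ is injective on $\prod_jA_j$, and its image is
an anisotropic set of size
$$q^{2(t-|S|)}|A'|^{|S|}=q^{2t}\left(\frac{|A'|}{q^2}\right)^{|S|}
\geq q^{2t}\left(\frac{|A'|}{q^2}\right)^{\sigma}.$$
\end{proof}

We can now give a bound valid for all odd orders.

\begin{theorem}\label{thm:all}
Let $q=p^h$, with $p$ an odd prime. Then
\begin{equation}\label{form:explicit}
\mu(Q(6,q))>p^{-3/2}\,q^{17/8}.
\end{equation}
Moreover, there exists an absolute constant $c>0$ such that
$\mu(Q(6,q))>c\,q^{17/8}$ for all odd $q$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:affine}, $\mu(Q(6,q))>a_5(q)$. Apply Theorem
\ref{thm:digits} to the extension $\F_q$ of $\F_p$, with $k=4$ and with the
set of size $p^3$ given by Proposition \ref{prop:unitary}. We get
$a_5(q)\geq q^2p^{h/8-3/2}$, which proves (\ref{form:explicit}).

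Choose $p_0$ such that $(p/9)^{9/2}\geq p^{13/3}$ for all $p\geq p_0$. The
second assertion follows from (\ref{form:explicit}) if $p<p_0$, and from
Corollary \ref{cor:bounded} if $h<168$. So let $p\geq p_0$ and $h\geq 168$. By
Lemma \ref{lem:box}, there is an anisotropic set of size at least $p^{13/3}$
in $\F_p^9$. Theorem \ref{thm:digits}, with $k=7$ and $\sigma=h/14-3>0$, gives
$$a_5(q)\geq q^2\,p^{\frac73\left(\frac{h}{14}-3\right)}=q^2\,p^{h/6-7}
\geq q^2\,p^{h/8}=q^{17/8}.$$
\end{proof}

\section{The split Cayley hexagon and the quadric $Q^+(7,q)$}\label{sec:related}

A partial ovoid of a generalized hexagon is a set of pairwise opposite points.
In its standard embedding, the split Cayley hexagon $H(q)$ has the same points
as $Q(6,q)$, and two points are opposite in $H(q)$ exactly when they are not
collinear on the quadric (see \cite{Thas} and \cite[Chapter 2]{VM}). So the
two geometries have the same partial ovoids.

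A partial ovoid of $Q(6,q)$ is also a partial ovoid of any $Q^+(7,q)$ having
$Q(6,q)$ as a hyperplane section. A triality maps it to a {\it partial spread}
of $Q^+(7,q)$, i.e. to a set of pairwise disjoint generators. These generators
meet a non--tangent hyperplane in pairwise disjoint planes of a $Q(6,q)$.
Therefore Theorems \ref{thm:powers} and \ref{thm:all} give

\begin{cor}\label{cor:related}
Let $q$ be odd. There exist partial ovoids of $H(q)$ and of $Q^+(7,q)$, and
partial spreads of $Q^+(7,q)$ and of $Q(6,q)$, of size at least
$c\,q^{17/8}$. If $q$ is a square, there exist such sets of size $q^{5/2}+1$.
\end{cor}

For odd $q$, ovoids of $Q^+(7,q)$ are known when $q\equiv 0,2\pmod 3$
(\cite{Kantor}) and when $q$ is a prime (\cite{CKW}). So the statements on
$Q^+(7,q)$ and on partial spreads concern the remaining values, the non--prime
$q\equiv 1\pmod 6$. These include all the squares in characteristic at least
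$5$. We end with two further consequences of Theorem \ref{thm:transfer} for
this quadric.

\begin{prop}\label{prop:hyperbolic}
{\rm (i)} Let $q$ be odd. If $Q^+(2t+5,q)$ has an ovoid, then so does
$Q^+(7,q^t)$. In particular, an ovoid of $Q^+(9,q)$ yields an ovoid of
$Q^+(7,q^2)$.

{\rm (ii)} If $q=p^h$, with $p$ an odd prime and $h$ even, then
$$\frac{q^3}{(2h+4)^{h+2}}<\mu(Q^+(7,q))\leq q^3+1.$$
\end{prop}
\begin{proof}
Take $W=\HH$ in Theorem \ref{thm:transfer}. Then $W_\tau\simeq\HH^t$, and by
Lemma \ref{lem:affine}
\begin{equation}\label{form:hyperbolic}
\mu(Q^+(7,q^t))-1\geq q^{2t-2}\,\big(\mu(Q^+(2t+5,q))-1\big).
\end{equation}
A partial ovoid of $Q^+(2n+1,q)$ has at most $q^n+1$ points, with equality
exactly for ovoids. So, under the hypothesis of (i), the right--hand side of
(\ref{form:hyperbolic}) equals $q^{3t}$, and (i) follows.

For (ii), use (\ref{form:hyperbolic}) over $\F_p$ with $t=h$. Since $h$ is
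even, $\HH^{h+2}$ has square discriminant, so its form is a sum of $2h+4$
squares. By Lemmas \ref{lem:affine} and \ref{lem:box}, the right--hand side of
(\ref{form:hyperbolic}) is at least
$p^{2h-2}\,(p/(2h+4))^{h+2}=q^3/(2h+4)^{h+2}$.
\end{proof}

\end{document}
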